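\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,thm-restate,enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\declaretheorem{theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\title{Two Is the Limit:\\Tight Bounds for Approximate EFX Allocations of Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider how closely envy-freeness up to any chore (EFX) can be approximated when costs are subadditive. Allocations that are $2$-EFX are known to exist for additive costs, for submodular costs with binary marginals, and for three subadditive agents. The best explicit lower bound for subadditive costs has been $2^{1/3}\approx 1.26$. Our main result raises this bound to $2$: for every $n\ge 121$, there is an instance with $n$ agents in which no allocation is $\alpha$-EFX for any $\alpha<2$. Each cost function in the instance has binary marginals and is the maximum of two additive functions.

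A matching polynomial-time algorithm shows that $2$ is exactly the optimal factor for XOS and subadditive costs with binary marginals, and for XOS and subadditive costs with a common ranking of the chores. For subadditive costs, the lower bound survives the removal of any fixed number of chores instead of one. We also raise the lower bound for submodular costs from $20/19$ to $4/3$, and the lower bound for three subadditive agents from $2^{1/3}$ to $\sqrt2$.
\end{abstract}

\section{Introduction}

In chore division, a group of agents must share out tasks that nobody wants to perform. There is a set $N$ of $n$ agents and a set $M$ of $m$ indivisible chores, and agent $i$ incurs a cost $c_i(S)$ for performing the chores in $S\subseteq M$. We seek a partition $(X_1,\dots,X_n)$ of $M$ that every agent regards as fair.

Ideally, no agent would rather have someone else's bundle, but a single chore already makes this impossible. A prominent relaxation is \emph{envy-freeness up to any item} (EFX), which Caragiannis et al.~\cite{CKM19} introduced for goods. For chores, it asks that an agent's envy disappear whichever chore is removed from her own bundle.

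\medskip\noindent\textbf{Approximate EFX.}
EFX allocations of chores need not exist. This was shown first for general monotone costs~\cite{CS24}, and more recently for additive costs~\cite{HT26} and for costs with binary marginals~\cite{LLTZ26}. The natural next question is how much must be given up. An allocation is \emph{$\alpha$-EFX} if $c_i(X_i\setminus\{e\})\le\alpha\cdot c_i(X_j)$ for all agents $i\neq j$ and all $e\in X_i$.

Several lines of work have arrived at the same factor. Garg and Murhekar~\cite{GM26} proved that $2$-EFX allocations exist for additive costs. Tao, Wu, Yu, and Zhou~\cite{TWYZ25} obtained $2$-EFX for submodular costs with binary marginals. For three agents, $2$-EFX is achievable under arbitrary subadditive costs~\cite{CS24,AADM24}.

\medskip\noindent\textbf{Lower Bounds.}
The known impossibility results stop well short of $2$. To our knowledge, the best explicit ones are due to Christoforidis~\cite{C26}, who ruled out every $\alpha<2^{1/3}$ for subadditive costs and every $\alpha<20/19$ for submodular costs. This leaves open whether some factor below $2$ can be guaranteed for all subadditive costs. We show that none can.

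\subsection{Our Contribution}

We prove three non-existence theorems and one existence theorem. The first is our main result. It also covers the weaker notion of $\alpha$-EF$k$X, in which any $k$ chores are removed (Definition~\ref{def:efx}).

\begin{restatable}[Non-Existence below the Factor Two]{theorem}{thmmain}\label{thm:main}
For every $n\ge121$, there is an instance with $n$ agents, $3n-1$ chores, and XOS costs with binary marginals that has no $\alpha$-EFX allocation for any $\alpha<2$.

Moreover, for every $k\ge1$ and all sufficiently large $n$, there is an instance with $n$ agents and subadditive costs with binary marginals that has no $\alpha$-EF$k$X allocation for any $\alpha<2$. In all these instances, every single chore costs $1$ to every agent.
\end{restatable}

In the first instance, each agent cuts the chores into two sides at random and pays for the side on which her bundle has more chores. Suppose that an allocation beats the factor $2$. Some agent has at most two chores, and this limits every bundle to seven. Hence about a fifth of the agents, at least, hold three or more chores. Each of them needs every other bundle of at most two chores to be a pair lying on one side of her cut. So many independent cuts cannot agree on all these pairs.

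Our existence theorem gives the matching upper bound. An instance is \emph{top-aligned} if the agents agree on a set of $n-1$ costliest chores among those that cost something to everyone (Definition~\ref{def:aligned}).

\begin{restatable}[Top-Aligned Subadditive Costs]{theorem}{thmupper}\label{thm:upper}
Every top-aligned instance with subadditive costs has a $2$-EFX allocation.
\end{restatable}

Instances with binary marginals are top-aligned, and so are instances in which all agents rank the single chores in the same order. Together, the two theorems determine the approximability of EFX in these settings.

\begin{corollary}[Optimal Factors]\label{cor:tight}
The least $\alpha$ for which $\alpha$-EFX allocations exist in all instances, with any number of agents, is exactly $2$ for each of the following classes:
\begin{enumerate}[label=(\roman*),noitemsep]
\item XOS costs with binary marginals, and subadditive costs with binary marginals;
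\item XOS costs with a common ranking, and subadditive costs with a common ranking.
\end{enumerate}
For the two subadditive classes, the same holds for $\alpha$-EF$k$X, for every $k\ge 1$.
\end{corollary}

By contrast, additive costs with binary marginals always admit exact EFX allocations~\cite{TWYZ25}. Taking the maximum of just two such functions moves the optimal factor from $1$ to $2$.

Next, we use the same random cuts for submodular costs.

\begin{restatable}[Submodular Costs]{theorem}{thmsub}\label{thm:sub}
For every $\alpha<4/3$ and all sufficiently large $n$, there is an instance with $n$ agents and submodular costs that has no $\alpha$-EFX allocation.
\end{restatable}

These constructions need many agents. Our last result applies as soon as there are three.

\begin{restatable}[Three or More Agents]{theorem}{thmthree}\label{thm:three}
For every $n\ge3$, there is an instance with $n$ agents and subadditive costs that has no $\alpha$-EFX allocation for any $\alpha<\sqrt2$. For $n=3$, it suffices to use $71$ chores.
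\end{restatable}

We do not know whether Theorems~\ref{thm:sub} and~\ref{thm:three} are tight, or whether $2$-EFX is achievable in subadditive instances that are not top-aligned. Our lower bounds do not apply to additive costs. See Section~\ref{sec:conclusion}.

\subsection{Related Work}

We concentrate on approximate EFX. Amanatidis et al.~\cite{survey} survey discrete fair division more broadly.

\paragraph{Existence for Chores.}
For additive costs, the guaranteed factor fell from $O(n^2)$~\cite{ZW24} to $4$~\cite{GMQ25} and then to $2$~\cite{GM26}. The factor $3+\varepsilon$ is achievable in polynomial time~\cite{M26,QFL26}.

The proof of Theorem~\ref{thm:upper} is a short combination of existing ideas. It uses the top-trading envy cycles of Bhaskar, Sricharan, and Vaish~\cite{BSV21}. Placing the commonly costliest chores first in order to obtain the factor $2$ is due to Christoforidis and Santorinaios~\cite{CS24}. Inserting zero-cost chores last, with exchanges between agents, follows the treatment of binary costs by Tao et al.~\cite{TWYZ25}.

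\paragraph{Non-Existence for Chores.}
For superadditive costs, no bounded factor can be guaranteed~\cite{CS24}. He and Tao~\cite{HT26} ruled out exact EFX for four or more additive agents.

The closest works to ours are the note of Christoforidis~\cite{C26} and the paper of Lin, Liu, Tao, and Zhou~\cite{LLTZ26}, which rules out exact EFX for XOS and for supermodular costs with binary marginals. As far as we know, the template of $3n-1$ chores with a cost that counts the largest class of an agent-specific partition comes from the latter paper, and we claim no novelty for it. Our new ingredient is Lemma~\ref{lem:cuts}, which turns the failure of EFX into a gap of $2$. Giving each agent her own bipartition of the items is also the device with which Byrka, Malinka, and Ponitka~\cite{BMP25} rule out pairwise maximin share allocations for any number of agents.

\paragraph{Approximate EFX for Goods.}
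For goods, factors are conventionally at most $1$. For subadditive valuations, $1/2$ is achievable~\cite{PR20} and no factor above $2^{-1/6}$ can be guaranteed~\cite{MS26,AMM26}. Like~\cite{MS26,C26}, our proof of Theorem~\ref{thm:three} obtains subadditivity by keeping all nonempty bundles within a factor of two of each other. The relaxation to the removal of several items was studied by Akrami, Rezvan, and Seddighin~\cite{ARS22}.

\section{Preliminaries}

An instance consists of agents $N=\{1,\dots,n\}$ with $n\ge2$, a set $M$ of $m$ chores, and a cost function $c_i:2^M\to\mathbb R_{\ge0}$ for each agent. All cost functions are normalized ($c_i(\emptyset)=0$) and monotone ($c_i(S)\le c_i(T)$ for $S\subseteq T$). We abbreviate $c_i(\{e\})$ to $c_i(e)$. Algorithms access costs through value queries.

A \emph{partial allocation} $X=(X_1,\dots,X_n)$ consists of pairwise disjoint, possibly empty, bundles. It is an \emph{allocation} if the bundles cover $M$.

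\subsection{Fairness Notions}

\begin{definition}[Approximate EFX and EF$k$X]\label{def:efx}
Let $\alpha\ge1$ and let $k\ge1$ be an integer. An allocation $X$ is \emph{$\alpha$-EF$k$X} if
\[
c_i(X_i\setminus D)\le\alpha\cdot c_i(X_j)
\]
for all agents $i\ne j$ and all $D\subseteq X_i$ with $|D|=k$. For $k=1$, we call it \emph{$\alpha$-EFX}.
\end{definition}

We write $\mu_i(X)=\min_{j\ne i}c_i(X_j)$, and call agent $i$ \emph{non-envious} if $c_i(X_i)\le\mu_i(X)$.

\subsection{Cost Classes}

\begin{definition}[Complement-Free Costs]
A cost function $c$ is
\begin{enumerate}[label=(\roman*),noitemsep]
\item \emph{submodular} if $c(S\cup\{e\})-c(S)\ge c(T\cup\{e\})-c(T)$ whenever $S\subseteq T$ and $e\notin T$;
\item \emph{XOS} if it is the pointwise maximum of finitely many nonnegative additive functions;
\item \emph{subadditive} if $c(S\cup T)\le c(S)+c(T)$ for all $S,T\subseteq M$.
\end{enumerate}
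\end{definition}

Each of these classes is contained in the next. A cost function has \emph{binary marginals} if $c(S\cup\{e\})-c(S)\in\{0,1\}$ for all $S$ and $e$. An instance has a \emph{common ranking} if the chores can be ordered so that $c_i(e_1)\ge\dots\ge c_i(e_m)$ for every agent $i$.

\begin{definition}[Top-Aligned Instances]\label{def:aligned}
Let $P=\{e\in M: c_i(e)>0\text{ for all }i\in N\}$. The instance is \emph{top-aligned} if there is a set $T\subseteq P$ of size $\min\{|P|,n-1\}$ such that $c_i(t)\ge c_i(e)$ for all $i\in N$, $t\in T$, and $e\in P\setminus T$.
\end{definition}

With binary marginals, every chore of $P$ costs $1$ to everyone, so any $T\subseteq P$ of the right size works. With a common ranking, we take the first chores of $P$ in that ranking.

\section{Non-Existence below the Factor Two}\label{sec:main}

This section proves our main result.

\thmmain*

We first develop the combinatorial part of the construction, which we reuse in Section~\ref{sec:sub}. Fix integers $k,s\ge1$ and $n\ge2$, and let $M$ consist of
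\[
m=(2k+1)n-1
\]
chores. A set of chores is \emph{small} if it has at most $2k$ elements.

\begin{definition}[Cut Profiles]
A \emph{cut profile} specifies a partition $(L_i,R_i)$ of $M$ into two \emph{sides} for every agent $i$. A set $S$ is \emph{balanced} for agent $i$ if $|S\cap L_i|\le k$ and $|S\cap R_i|\le k$.
\end{definition}

Let $p=\binom{2k}{k}4^{-k}$, and let $B=\sum_{r=0}^{2k}\binom mr$ be the number of small sets. We require that
\begin{equation}\label{eq:cond}
q:=n\,B\,(1-p)^{(n-1)/s}<\tfrac12 .
\end{equation}
For fixed $k$ and $s$, the number $B$ is polynomial in $n$. Hence \eqref{eq:cond} holds for all sufficiently large $n$.

\begin{lemma}\label{lem:cuts}
If \eqref{eq:cond} holds, then there is a cut profile with the following property. For every $Q\subseteq N$ with $(n-1)/s\le|Q|\le n-1$, and every family $(S_j)_{j\in N\setminus Q}$ of pairwise disjoint small sets, some $S_j$ is balanced for some agent $i\in Q$.
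\end{lemma}

\begin{proof}
For every agent $i$ and chore $e$, toss an independent fair coin to decide whether $e\in L_i$ or $e\in R_i$. A set of exactly $2k$ chores is balanced for a given agent with probability $p$. Subsets of balanced sets are balanced, so every small set is balanced for her with probability at least $p$.

Fix $Q$ and $(S_j)_{j\in N\setminus Q}$ as in the statement, and let $t=n-|Q|\ge1$. Whether $S_j$ is balanced for $i$ depends only on the coins indexed by $\{i\}\times S_j$. As $(i,j)$ ranges over $Q\times(N\setminus Q)$, these sets of coins are pairwise disjoint. The probability that no $S_j$ is balanced for any $i\in Q$ is therefore at most
\[
(1-p)^{t|Q|}\le(1-p)^{t(n-1)/s}.
\]
For a given $t$, there are at most $n^t$ choices of $Q$ and at most $B^t$ choices of the family. By the union bound, the property fails with probability at most $\sum_{t\ge1}q^t<1$.
\end{proof}

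As a consequence, every allocation contains one of two configurations.

\begin{lemma}\label{lem:config}
Fix a cut profile as in Lemma~\ref{lem:cuts}. For every allocation $X$, there are distinct agents $i$ and $j$ for which at least one of the following holds:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $|X_i|\ge2k+1$, and $X_j$ is balanced for $i$;
\item $|X_i|\ge2k+s+1$, and $X_j$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the set of agents with at least $2k+1$ chores. Since $m<(2k+1)n$, some bundle is small, so $|Q|\le n-1$. If (ii) holds for no pair of agents, then every bundle has at most $2k+s$ chores, and
\[
(2k+1)n-1=m\le 2kn+s|Q|.
\]
Thus $|Q|\ge(n-1)/s$. The bundles $(X_j)_{j\in N\setminus Q}$ are small and pairwise disjoint, so Lemma~\ref{lem:cuts} gives $i\in Q$ and $j\notin Q$ satisfying (i).
\end{proof}

It remains to choose costs under which both configurations create a gap of $2$.

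\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $s=5k$, let $n$ satisfy \eqref{eq:cond}, and take a cut profile as in Lemma~\ref{lem:cuts}. Define
\[
c_i(S)=\left\lceil\frac{\max\{|S\cap L_i|,\ |S\cap R_i|\}}{k}\right\rceil .
\]
This function is normalized and monotone, has binary marginals, and assigns cost $1$ to each single chore. It is subadditive because the numerator is subadditive and $\lceil x+y\rceil\le\lceil x\rceil+\lceil y\rceil$. For $k=1$, it is the maximum of two additive functions and hence XOS.

Let $X$ be any allocation, and let $i$ and $j$ be given by Lemma~\ref{lem:config}.

\emph{Case 1: $|X_i|\ge2k+1$ and $X_j$ is balanced for $i$.}
Some $k+1$ chores of $X_i$ lie on the same side of $i$'s cut. Let $D$ consist of $k$ other chores of $X_i$. Then $c_i(X_i\setminus D)\ge2$, whereas $c_i(X_j)\le1$.

\emph{Case 2: $|X_i|\ge7k+1$ and $X_j$ is small.}
Let $D$ be any $k$ chores of $X_i$. At least $6k+1$ chores remain, and at least $3k+1$ of them lie on the same side. Then $c_i(X_i\setminus D)\ge4$, whereas $c_i(X_j)\le2$.

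In both cases, $c_i(X_i\setminus D)>\alpha\cdot c_i(X_j)$ for every $\alpha<2$. Hence $X$ is not $\alpha$-EF$k$X.

Finally, we verify \eqref{eq:cond} for $k=1$ and $n\ge121$. Here $m=3n-1$, $s=5$, $p=1/2$, and $B=1+m(m+1)/2\le9n^2/2$. It therefore suffices that
\[
9n^3<2^{(n-1)/5}.
\]
For $n=121$, this reads $15{,}944{,}049<16{,}777{,}216$. Each further increase of $n$ by one multiplies the left side by at most $(122/121)^3<1.03$ and the right side by $2^{1/5}>1.14$.
\end{proof}

\section{Top-Aligned Subadditive Costs}

We now turn to the matching upper bound.

\thmupper*

The allocation is computed by Algorithm~\ref{alg}. Call agent $i$ \emph{content} in a partial allocation $X$ if
\[
|X_i|\le1\qquad\text{or}\qquad c_i(X_i)\le2\mu_i(X).
\]
A content agent meets all her $2$-EFX constraints. She remains content when other agents exchange bundles among themselves or receive additional chores, since neither change decreases $\mu_i(X)$.

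\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A top-aligned subadditive instance, with $P$ and $T$ as in Definition~\ref{def:aligned}}
\KwOut{A $2$-EFX allocation $X$}
Give the chores of $T$ to distinct agents, and leave the other bundles empty\;
\For{each $e\in P\setminus T$}{
  \If{no agent is non-envious}{
    Let each agent $i$ point to an agent $j\neq i$ with $c_i(X_j)=\mu_i(X)$\;
    Choose a directed cycle, and give each of its agents the bundle she points to\;\label{line:cycle}
  }
  Add $e$ to the bundle of a non-envious agent\;\label{line:add}
}
\For{each $e\in M\setminus P$}{
  Choose an agent $i$ with $c_i(e)=0$\;
  \If{$c_i(X_i)>2\mu_i(X)$}{
    Exchange the bundles of $i$ and an agent $j\ne i$ with $c_i(X_j)=\mu_i(X)$\;\label{line:swap}
  }
  Add $e$ to $X_i$\;\label{line:free}
}
\Return{$X$}
\caption{Seed-and-Insert Algorithm}\label{alg}
\end{algorithm}

\begin{lemma}\label{lem:first}
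The first loop of Algorithm~\ref{alg} is well defined, and all agents are content when it ends.
\end{lemma}

\begin{proof}
Initially, every agent holds at most one chore and is content. If $P=T$, there is nothing more to prove. Otherwise $|T|=n-1$. The chores of $T$ stay in distinct bundles, so exactly one bundle contains none of them.

In Line~\ref{line:cycle}, a cycle exists because every agent points to another agent. Since all agents are envious at that moment, each agent on the cycle receives a bundle that is cheapest for her among all $n$ bundles. She thus becomes non-envious. Hence everyone stays content, and Line~\ref{line:add} can be executed.

Suppose that Line~\ref{line:add} gives $e$ to agent $i$. Let $X$ be the partial allocation just before this step, and fix $j\ne i$. At least one of $X_i$ and $X_j$ contains a chore $t\in T$. As $c_i(X_i)\le c_i(X_j)$, in either case
\[
c_i(e)\le c_i(t)\le c_i(X_j).
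\]
By subadditivity, $c_i(X_i\cup\{e\})\le c_i(X_i)+c_i(e)\le2c_i(X_j)$. This holds for every $j\neq i$, so $i$ stays content, as do the other agents.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:first}, it suffices to show that an iteration of the second loop keeps everyone content.

If Line~\ref{line:swap} is executed, then $i$ holds at most one chore, because she is content and $c_i(X_i)>2\mu_i(X)$. After the exchange, $j$ holds at most one chore and $i$ is non-envious. Thus, whether or not an exchange takes place, all agents are content and $c_i(X_i)\le2\mu_i(X)$ just before Line~\ref{line:free}. Since $c_i(X_i\cup\{e\})\le c_i(X_i)+c_i(e)=c_i(X_i)$, this remains true afterwards.

The algorithm allocates every chore, so it returns a $2$-EFX allocation.
\end{proof}

Corollary~\ref{cor:tight} follows. All four classes consist of top-aligned subadditive instances, and $2$-EFX implies $2$-EF$k$X by monotonicity. Conversely, the instances of Theorem~\ref{thm:main} have both binary marginals and a common ranking.

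To find $T$, sort the chores of $P$ by decreasing $\sum_i c_i(e)$ and take the first $\min\{|P|,n-1\}$. Ties are harmless: if a chore inside a valid $T$ and a chore of $P\setminus T$ have equal sums, then every agent assigns them the same cost. Each iteration of the algorithm allocates one chore using $O(n^2)$ value queries, which gives the following.

\begin{corollary}
In top-aligned instances with subadditive costs, a $2$-EFX allocation can be found in polynomial time.
\end{corollary}

\section{Submodular Costs}\label{sec:sub}

The costs of Section~\ref{sec:main} are not submodular. We now place a submodular function on the same cuts, at the price of a smaller gap.

\thmsub*

For nonnegative integers $\ell$ and $r$, let
\[
g(0,0)=0,\qquad g(1,0)=g(0,1)=2,\qquad g(1,1)=3,
\]
and let $g(\ell,r)=4$ whenever $\max\{\ell,r\}\ge2$.

\begin{lemma}\label{lem:g}
For every partition $(L,R)$ of $M$, the function $S\mapsto g(|S\cap L|,|S\cap R|)$ is monotone and submodular.
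\end{lemma}

\begin{proof}
The marginal cost of a chore of $L$ is
\[
g(\ell+1,r)-g(\ell,r)=
\begin{cases}
\max\{2-r,0\}&\text{if }\ell\le1,\\
0&\text{if }\ell\ge2.
\end{cases}
\]
This is nonnegative, and it is nonincreasing in both $\ell$ and $r$. Chores of $R$ are symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Choose an integer $s\ge2$ with $(4s+4)/(3s+4)>\alpha$. Set $k=1$, let $n$ satisfy \eqref{eq:cond}, and take a cut profile as in Lemma~\ref{lem:cuts}. Define
\[
c_i(S)=s\cdot g(|S\cap L_i|,|S\cap R_i|)+2|S|.
\]
By Lemma~\ref{lem:g}, this function is normalized, monotone, and submodular. Let $X$ be any allocation, and let $i$ and $j$ be given by Lemma~\ref{lem:config}.

\emph{Case 1: $|X_i|\ge3$ and $X_j$ is balanced for $i$.}
Two chores of $X_i$ lie on the same side of $i$'s cut. Let $e$ be a third chore of $X_i$. Then $c_i(X_i\setminus\{e\})\ge4s+4$, whereas $c_i(X_j)\le3s+4$.

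\emph{Case 2: $|X_i|\ge s+3$ and $|X_j|\le2$.}
For any $e\in X_i$, we have $c_i(X_i\setminus\{e\})\ge4s+2(s+2)=6s+4$, whereas $c_i(X_j)\le4s+4$. Since $s\ge2$, we have $6s+4\ge\frac43(4s+4)$.

In both cases, $c_i(X_i\setminus\{e\})>\alpha\cdot c_i(X_j)$.
\end{proof}

\section{Three or More Agents}

With few agents, the counting argument of Lemma~\ref{lem:config} cannot force one bundle to be several times larger than another. We instead use bundles of nearly equal size and replace the cuts by a coloring.

\thmthree*

We use the symmetric Lov\'asz Local Lemma~\cite{EL75}, in the form of~\cite[Corollary~5.1.2]{AS16}. Consider finitely many events, each of probability at most $\pi$ and each mutually independent of all but at most $d$ of the others. If $\mathrm e\,\pi(d+1)\le1$, where $\mathrm e$ is Euler's number, then with positive probability none of them occurs. The next lemma is its standard application to polychromatic colorings.

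\begin{lemma}\label{lem:color}
Let $h\ge1$ be an integer with $3\mathrm e\,n(h+1)^2(2/3)^{h+1}\le1$, and let $m=n(h+1)-1$. The $h$-element subsets of $M$ can be colored with three colors so that every $(h+1)$-element subset of $M$ contains an $h$-element subset of each color.
\end{lemma}

\begin{proof}
Color the $h$-element sets independently and uniformly. A given $(h+1)$-element set $S$ misses some color with probability at most $3(2/3)^{h+1}$. This event is mutually independent of the corresponding events for all sets that share fewer than $h$ elements with $S$. The number of $(h+1)$-element sets sharing exactly $h$ elements with $S$ is $d=(h+1)(m-h-1)$, and $d+1\le n(h+1)^2$. The Local Lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
For fixed $n$, the hypothesis of Lemma~\ref{lem:color} holds for all large $h$. For $n=3$, it holds with $h=23$, where the left side is less than $0.84$ and $m=71$. Let $\chi$ be the resulting coloring. Assign each agent $i$ a color $\gamma_i$ so that $\gamma_1,\gamma_2,\gamma_3$ are distinct, and define
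\[
c_i(S)=
\begin{cases}
0&\text{if }S=\emptyset,\\
2&\text{if }|S|\ge h+1,\\
\sqrt2&\text{if }|S|=h\text{ and }\chi(S)=\gamma_i,\\
1&\text{otherwise.}
\end{cases}
\]
This function is monotone. It is subadditive because every nonempty set costs between $1$ and $2$.

Let $X$ be any allocation. Since $m<n(h+1)$, some agent $j$ has $|X_j|\le h$.

\emph{Case 1: Some agent $i$ holds at least $h+2$ chores.}
For any $e\in X_i$, we have $c_i(X_i\setminus\{e\})=2$, whereas $c_i(X_j)\le\sqrt2$.

\emph{Case 2: Every agent holds at most $h+1$ chores.}
Since $m=n(h+1)-1$, agent $j$ holds exactly $h$ chores and every other agent holds exactly $h+1$. The agents other than $j$ have at least two different colors, so some $i\ne j$ has $\gamma_i\ne\chi(X_j)$. Thus $c_i(X_j)=1$. By Lemma~\ref{lem:color}, some $e\in X_i$ satisfies $\chi(X_i\setminus\{e\})=\gamma_i$, so $c_i(X_i\setminus\{e\})=\sqrt2$.

In both cases, $c_i(X_i\setminus\{e\})>\alpha\cdot c_i(X_j)$ for every $\alpha<\sqrt2$.
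\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

We have shown that no approximation of EFX below $2$ can be guaranteed for XOS chores, and that $2$ is the exact answer for subadditive costs with binary marginals or a common ranking. Three questions stand out.

Theorem~\ref{thm:upper} relies on the agents agreeing about the costliest chores. For additive costs no such assumption is needed~\cite{GM26}, but that proof uses market prices.

\medskip\noindent\textbf{Open Problem 1}: \emph{Does every subadditive instance have a $2$-EFX allocation?}\medskip

For three subadditive agents, Theorem~\ref{thm:three} and the algorithms of~\cite{CS24,AADM24} place the optimal factor between $\sqrt2$ and $2$.

\medskip\noindent\textbf{Open Problem 2}: \emph{What is the optimal factor for three agents, and how many agents are needed for a lower bound of $2$?}\medskip

Finally, Theorem~\ref{thm:sub} leaves room for submodular costs to behave better than XOS costs. Its cost functions do not have binary marginals.

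\medskip\noindent\textbf{Open Problem 3}: \emph{Can a factor below $2$ be guaranteed for submodular costs? Is exact EFX achievable when they also have binary marginals?}

\end{document}
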